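\documentclass[twocolumn]{jpsj2}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}

\title{The Condensate of Projected Shadow Wave Functions:\\
from the Reatto--Chester Theorem to Arbitrary Imaginary Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abst{
Jastrow and shadow wave functions have a Bose-Einstein condensate and zero-point vacancies even when they describe a solid, whereas simulations that project them in imaginary time find no condensate in commensurate solid $^4$He. We prove that in a macroscopic system no finite projection removes the condensate or the vacancies. For bosons with a hard core and an integrable power-law tail, at every density below close packing, the condensate fraction after a time $\tau$ is at least $\exp[-2\tau(P/\rho-w)-o(\tau)]$. Here $P$, $\rho$, and $w$ are the pressure, density, and potential energy per atom of the exact ground state. A similar bound holds for the vacancy concentration. A family of models with a matching upper bound shows that the coefficient of $\tau$ is optimal. As $\tau\to\infty$, both quantities vanish unless condensation is compatible with the exact ground-state energy per atom. By contrast, the projection of an unsymmetrized Jastrow-Nosanow function has no condensate at any finite $\tau$.
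}
\kword{supersolid, solid $^4$He, Bose-Einstein condensation, zero-point vacancies, shadow wave function, path integral ground state, relative entropy}

\begin{document}
\maketitle

\section{Introduction}

Can a wave function be improved until its energy is as accurate as we wish, and still be wrong about the presence of a condensate? In a finite box it cannot, provided that the ground state is nondegenerate. In a macroscopic system it can, because an arbitrarily small concentration of defects may carry phase coherence across the sample at almost no cost per atom. This possibility lies at the centre of the theory of the supersolid state, in which crystalline order coexists with Bose-Einstein condensation (BEC).

The main theoretical tool at zero temperature is the projection of a trial state with $e^{-\tau H}$. Our discussion is devoted to what this projection does to the condensate and to the vacancies when the number of atoms is sent to infinity before $\tau$. We make no assumption on the phase of the system, so the results apply to a solid with arbitrary phonons, exchanges, and defects. We do not decide whether the exact ground state of solid $^4$He is commensurate, and we do not discuss the superfluid fraction.

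The paper is organized as follows: in $\S2$ we recall what is known about variational and projected states; in $\S3$ we define the model and state the results; section 4 contains the proofs, and $\S5$ discusses their meaning for solid $^4$He.

\section{The Reatto--Chester Argument before and after the Projection}

\subsection{Variational wave functions}
Penrose and Onsager\cite{penrose} identified BEC with the long-range order of the one-body density matrix. Reatto\cite{reatto} proved that Jastrow functions have this order, and Chester\cite{chester} observed that such a function can describe a crystal, which then contains vacancies as any classical crystal does. The proof of BEC was extended by Reatto and Masserini\cite{masserini} to the shadow wave function\cite{vitiello} (SWF). The vacancy concentration $X_v$ has been estimated numerically for both families\cite{hodgdon,rossi1}.

\subsection{Projector methods: an open question}
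The path integral ground state method\cite{sarsa} applies $e^{-\tau H}$ to a trial state, which may be an SWF\cite{spigs}. In commensurate solid $^4$He the projection lowers the condensate fraction from $5\times10^{-6}$ to below the resolution of the computation\cite{rossi2}. Projections of an SWF and of a Jastrow-Nosanow (JN) function give the same density matrix over the accessible distances\cite{vitali}, and independence of the trial state has been tested extensively in finite boxes\cite{rossi3}. Finite-temperature simulations also find no condensate\cite{clark,boninsegni1}, and the early torsional oscillator evidence for supersolidity has not survived later experiments\cite{kim}.

In their review, Galli and Reatto\cite{review} stressed that a small periodic box can suppress vacancies. They pointed out that Chester's argument must be applied to a macroscopic system, and left open the fate of $X_v$ for the projected SWF as $\tau\to\infty$. The closest earlier statement is that of Clark and Ceperley\cite{clark}. They argued that displacing a polymer makes BEC plausible for any trial function built from polymers with short-range correlations, and noted that this had not been shown analytically. For exact ground states, a proof of BEC has recently been announced for dilute hard spheres\cite{openai}, far from the density of a solid. We are not aware of an earlier bound on the condensate of the projected state at general density.

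\section{Projected States: the Condensate Persists}

\subsection{The model}
We set $\hbar=m=1$ and consider $N$ bosons in a periodic cube of volume $V=L^d$, with $d\ge2$ and minimum-image distances:
\begin{equation}
H=-\frac12\sum_i\nabla_i^2+\sum_{i<j}v(r_{ij}) .
\end{equation}
The potential is $+\infty$ on a closed set of forbidden distances, which contains $[0,a]$ and is contained in $[0,a']$. Wave functions vanish on forbidden configurations. For helium one takes $a'=a$, and $a>0$ may be as small as one likes; a larger $a'$ is used only in $\S4.5$. At allowed distances we assume
\begin{equation}
|v(r)|\le B(1+r)^{-d-\alpha},\qquad \alpha>0 .
\label{tail}
\end{equation}
The limit $N\to\infty$ is taken along any sequence with $N/V\to\rho$. We require $0<\rho<\rho_c$, where $\rho_c$ is the close-packing density of spheres of diameter $a'$.

The trial state is
\begin{align}
\Phi_N(R)={}&\chi(R)\prod_{i<j}e^{-u(r_{ij})/2}\nonumber\\
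&\times\int dS\prod_i g(\vec s_i-\vec r_i)\prod_{i<j}e^{-u_s(s_{ij})/2}.
\label{swf}
\end{align}
Here $\chi$ is the indicator of the allowed configurations and $g$ is a normalized periodized Gaussian. The function $u$ obeys eq.~(\ref{tail}) at allowed distances. The function $u_s$ is $+\infty$ up to $a/2$ and obeys eq.~(\ref{tail}) beyond. The usual McMillan forms are of this type once they are cut at the core. Omitting the integral over the shadows gives a Jastrow function, and everything below covers this case too.

Integrals over atomic positions use the normalized measure $d\vec r/V$ for each atom, which we do not write. We define
\begin{gather}
\Psi_N=e^{-\tau H}\Phi_N,\qquad Q_N=\int\Psi_N^2,\nonumber\\
F_N=-\ln Q_N,\qquad p_N=\Psi_N^2/Q_N .
\end{gather}
Let $Y$ denote the positions of $N-1$ atoms. The normalized one-body density matrix is
\begin{equation}
n(\vec r)=\int_{\vec r_1,Y}\sqrt{p_N(\vec r_1,Y)\,p_N(\vec r_1+\vec r,Y)} ,
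\end{equation}
and its spatial average is the condensate fraction
\begin{equation}
n_0=\int_Y\Big(\int_{\vec r}\sqrt{p_N(\vec r,Y)}\Big)^2 .
\label{n0}
\end{equation}

\subsection{How to count vacancies}
An empty cell need not be a true vacancy, since its atom may sit nearby as an interstitial. We therefore use a definition that does not depend on how this distinction is made.

A \textit{rule} is any measurable set $\mathcal A$ of pairs $(\vec r,Y)$, read as ``$Y$ has a vacancy at $\vec r$''. It may inspect the whole configuration. We ask only that it recognize a vacancy made by hand: if an atom at $\vec r$ is deleted from a configuration drawn from $p_N$, the rule must flag $\vec r$ with probability at least $1-\eta$. Here $0<\eta<1$ is fixed.

The concentration reported by the rule is the mean fraction of the volume that it flags in the undisturbed state of $N-1$ atoms. With $q(\vec r,Y)=p_{N-1}(Y)$, we set
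\begin{equation}
X_v=\inf\Big\{\int_{\mathcal A}q\;:\;\int_{\mathcal A}p_N\ge1-\eta\Big\}.
\label{xv}
\end{equation}
For a rule that flags whole cells of a crystal, $\int_{\mathcal A}q$ is the usual fraction of vacant sites. A lower bound on $X_v$ thus holds for every admissible way of counting, including those that discard virtual vacancy-interstitial pairs.

\subsection{Statement of the results}
Let $E_N(\lambda)$ be the ground-state energy when the finite part of $v$ is multiplied by $\lambda\in[1,2]$, and write $E_N=E_N(1)$. We will see that $e(\rho,\lambda)=\lim E_N(\lambda)/V$ exists, is convex in $\rho$, and is concave in $\lambda$. Using right derivatives at $\lambda=1$, put
\begin{equation}
P=\rho\,\partial_\rho e-e,\qquad w=\frac{\partial_\lambda e}{\rho},\qquad h=\frac P\rho-w .
\end{equation}
Where $e$ is differentiable, $P$ is the pressure and $w$ is the potential energy per atom. For hard spheres $h=P/\rho$.

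Fix $\varepsilon_0\in(0,1]$ with $(1+\varepsilon_0)\rho<\rho_c$. For $0<\varepsilon\le\varepsilon_0$ define
\begin{equation}
h_\varepsilon=\frac{e((1+\varepsilon)\rho,1)-e(\rho,1+\varepsilon)-\varepsilon\,e(\rho,1)}{\varepsilon\rho},
\end{equation}
which decreases to $h$ as $\varepsilon\to0$. Throughout, $C$ denotes constants independent of $N$, $L$, $\tau$, and $\varepsilon$, whereas $C_\tau$ may depend on $\tau$.

\begin{theorem}
There is a constant $C$ such that, for all $\tau\ge0$ and $0<\varepsilon\le\varepsilon_0$,
\begin{align}
\liminf_{N\to\infty}n_0&\ge\exp\Big[-2\tau h_\varepsilon-\frac C\varepsilon\Big],\\
\liminf_{N\to\infty}X_v&\ge\exp\Big[-\frac{2\tau h_\varepsilon+C/\varepsilon}{1-\eta}\Big].
\end{align}
In particular, $\liminf_N n_0\ge e^{-2\tau h-o(\tau)}$ as $\tau\to\infty$.
\end{theorem}

The last statement follows by taking $\varepsilon=\tau^{-1/2}$. If $e$ has bounded second derivatives near $(\rho,1)$, the error is $O(\sqrt\tau)$. At $\tau=0$ one recovers the condensate of the variational states. The next result shows that neither the exponential form nor its coefficient can be improved over the class of $\S3.1$.

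\begin{theorem}
For every $\theta<1$ there is a system of this class with $h>0$ and
$\limsup_N n_0\le Ce^{-2\theta h\tau}$ for all $\tau\ge0$.
\end{theorem}

To describe the limit $\tau\to\infty$, let $\hat N_0$ count the atoms with zero momentum, and let $E_N^\kappa$ be the ground-state energy of $H-\kappa\hat N_0$. Define
\begin{equation}
m(\kappa)=\limsup_{N\to\infty}\frac{E_N-E_N^\kappa}{\kappa N},\qquad n_*=\lim_{\kappa\downarrow0}m(\kappa).
\end{equation}
The second limit exists by concavity. As shown in $\S4.6$, $n_*$ is the largest limiting condensate fraction among states of energy $E_N+o(N)$.

\begin{theorem}
For all $\tau,\kappa>0$,
\begin{equation}
\eta\limsup_{N\to\infty}X_v\le\limsup_{N\to\infty}n_0\le m(\kappa)+\frac C{\kappa\tau}.
\end{equation}
Thus, if $n_*=0$, the macroscopic values of $n_0$ and $X_v$ tend to zero as $\tau\to\infty$.
\end{theorem}

Finally, consider the unsymmetrized JN function. It is obtained by replacing the shadow integral in eq.~(\ref{swf}) with $\prod_iG_{t_0}(\vec r_i-\vec R_i)$, where $G_t$ is the periodized Gaussian of variance $t$ per coordinate. The sites $\vec R_i$ are at least $a'+\delta_0$ apart, with $\delta_0>0$ fixed. In this case $n(\vec r)$ is averaged over the label of the displaced atom.

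\begin{theorem}
For the projected JN function and $L^2\ge\tau+t_0$,
\begin{equation}
n(\vec r)\le\frac{C(1+\tau)}{|\vec r|},\qquad n_0\le\frac{C(1+\tau)}L .
\end{equation}
\end{theorem}

\section{Microscopic Derivation}

\subsection{Open polymers: the entropy cost of a vacancy}
We write $D(\mu\|\nu)=\int\ln(d\mu/d\nu)\,d\mu$ for the relative entropy. We use its chain rule, its convexity, and the fact that it cannot increase when variables are integrated out\cite{blm}. Set
\begin{equation}
D=D(p_N\|q),\qquad A=\int\sqrt{p_Nq}.
\end{equation}
The Schwarz inequality in $Y$ gives $n_0\ge A^2$; this overlap is the one familiar from Penrose and Onsager\cite{penrose}. Jensen's inequality under $p_N$ gives $A\ge e^{-D/2}$.

For an admissible rule, keep only the information of whether $(\vec r,Y)\in\mathcal A$. This gives $D\ge-(1-\eta)\ln\int_{\mathcal A}q-\ln2$. Hence
\begin{equation}
n_0\ge e^{-D},\qquad X_v\ge e^{-(D+\ln2)/(1-\eta)},
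\label{fromD}
\end{equation}
and Theorem 1 reduces to a bound on $D$.

The Feynman-Kac formula represents each atom by a polymer $\gamma$. It consists of a midpoint $\vec r$, two independent Brownian arms of duration $\tau$ starting at $\vec r$, and a shadow attached to the end of each arm with the law $g$. Let $\pi$ be the law of a free polymer with uniform midpoint.

The pair energy $\phi(\gamma,\gamma')$ is the sum over the two arms of $\int_0^\tau v\,dt+u/2+u_s/2$. It is infinite if a forbidden distance is reached. With $U=\sum_{i<j}\phi(\gamma_i,\gamma_j)$ we have $Q_N=\int e^{-U}d\pi^N$. Moreover, $p_N$ is the distribution of the midpoints under
\begin{equation}
\mathcal P_N=e^{-U}\pi^N/Q_N .
\end{equation}
Averages under $\mathcal P_N$ are denoted by $\langle\cdot\rangle$. The hard cores and eq.~(\ref{tail}) imply that, whenever $U$ is finite,
\begin{equation}
\sum_{j\ne i}|\phi(\gamma_i,\gamma_j)|\le b:=C(1+\tau).
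\label{stab}
\end{equation}
In particular, all the entropies below are finite. Define
\begin{equation}
y_N=\frac{Q_N}{Q_{N-1}},\qquad \sigma=\int p_N\ln p_N .
\end{equation}
The central estimate, valid for every $N$ and $\tau$, is
\begin{equation}
D\le-\ln y_N-\frac{F_N+\langle U\rangle-\sigma}{N}.
\label{key}
\end{equation}

To prove it, compare $\mathcal P_N$ with the measure in which polymer 1 is free. By symmetry, this polymer has mean interaction energy $2\langle U\rangle/N$, so
\begin{equation}
D(\mathcal P_N\|\pi\otimes\mathcal P_{N-1})=-\ln y_N-2\langle U\rangle/N .
\label{tagged}
\end{equation}
The chain rule splits the left side into two terms. The first is the relative entropy of the marginals of $(\vec r_1,\gamma_2,\dots,\gamma_N)$. It is at least $D$, since $D$ is obtained by integrating out further variables. The second, which we call $I$, is the mean relative entropy of the arms and shadows of polymer 1 with respect to their free law, conditioned on $\vec r_1$ and on all the other polymers.

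We bound $I$ from below by the argument of Han's inequality\cite{han,blm}. The total relative entropy is $D(\mathcal P_N\|\pi^N)=F_N-\langle U\rangle$, and the midpoints account for the part $\sigma$. Given the midpoints, the free law is a product. The remainder is therefore a sum of $N$ conditional entropies, the $i$th being conditioned on the midpoints and on $\gamma_1,\dots,\gamma_{i-1}$. By convexity, each term can only increase if we also condition on $\gamma_{i+1},\dots,\gamma_N$, and it then equals $I$. Thus
\begin{equation}
NI\ge F_N-\langle U\rangle-\sigma .
\end{equation}
Subtracting $I$ from eq.~(\ref{tagged}) gives eq.~(\ref{key}).

Note that Reatto's method, applied to polymers, would bound the interaction in eq.~(\ref{tagged}) by its worst value $b$. That value depends strongly on the core. Equation~(\ref{key}) contains only averages, and this is why the final exponent is thermodynamic.

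\subsection{Estimates uniform in the projection time}
The estimates of this subsection hold for large $N$. They are uniform for $\lambda\in[1,2]$ and for densities in a compact subset of $(0,\rho_c)$.

First, $|E_N|\le CN$. The lower bound follows from the hard core and eq.~(\ref{tail}). For the upper bound, since $\rho<\rho_c$, we can confine the atoms to $N$ balls of fixed radius separated by more than $a'$.

Next, let $\psi$ be any normalized real symmetric function that vanishes on forbidden configurations. Then
\begin{equation}
\int\psi^2\ln\psi^2\le CN+C\int|\nabla\psi|^2 .
\label{lsi}
\end{equation}
To see this, divide the box into $M\le CV$ equal cubes of diameter at most $a$. No cube contains two atoms, so by symmetry each assignment of the atoms to cubes has probability at most $1/N!$. The relative entropy of the assignment is therefore at most $\ln(M^N/N!)\le CN$. Given the assignment, apply the logarithmic Sobolev inequality on a product of intervals, whose constant does not depend on the number of factors\cite{bgl}. Averaging over the assignments gives the second term.

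Let $\psi_0$ be a nonnegative normalized ground state. Its kinetic energy is at most $CN$, so Jensen's inequality and eq.~(\ref{lsi}) give
\begin{equation}
\int\psi_0\ge\exp\Big(-\frac12\int\psi_0^2\ln\psi_0^2\Big)\ge e^{-CN}.
\end{equation}
On allowed configurations $e^{-CN}\le\Phi_N\le e^{CN}$. The lower bound is obtained by keeping each shadow within $a/4$ of its atom. The spectral theorem now yields
\begin{equation}
e^{-2\tau E_N}\Big(\int\psi_0\Phi_N\Big)^2\le Q_N\le e^{-2\tau E_N}\int\Phi_N^2 ,
\end{equation}
and hence
\begin{equation}
|F_N-2\tau E_N|\le CN\quad\text{for all }\tau\ge0 .
\label{unif}
\end{equation}

Let $\mathcal E_N$ be the expectation of $H$ in the projected state. The function $F_N$ is concave in $\tau$, with derivative $2\mathcal E_N$. Therefore $2\tau\mathcal E_N\le F_N(\tau)-F_N(0)$, so that
\begin{equation}
\mathcal E_N\le E_N+CN/\tau .
\label{energy}
\end{equation}
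For $\tau\ge1$ this bounds the kinetic energy by $CN$, and eq.~(\ref{lsi}) gives
\begin{equation}
\sigma\le CN .
\label{sigma}
\end{equation}
For $\tau<1$ the same bound follows from $\sigma\le F_N-\langle U\rangle$ together with eqs.~(\ref{stab}) and (\ref{unif}).

\subsection{The thermodynamic limit}
We now show that, at fixed $\tau$, the limit $f(\rho,\lambda)=\lim F_N/V$ exists and $f+\rho\ln\rho$ is convex in $\rho$. The method is that of Fisher and Ruelle\cite{fisher,ruelle}.

Call a polymer \textit{confined} to a cube if its arms and shadows stay inside, farther than $a'$ from the boundary. Let $Z^\circ(n,\ell)$ be the partition function of $n$ polymers confined to a cube of side $\ell$. It is defined with Euclidean distances, Lebesgue measure for the midpoints, and a factor $1/n!$. It has three properties.

(i) $Z^\circ(n,\ell)\le(e^b\ell^d)^n/n!$, by eq.~(\ref{stab}).

(ii) For $\rho'<\rho_c$, large $\ell$, and $n\le\rho'\ell^d$, we have $Z^\circ(n,\ell)\ge e^{-C_\tau\ell^d}$. This follows by keeping each polymer in a small ball around a site of a packing.

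(iii) Polymers confined to disjoint cubes cannot reach a forbidden distance. The interaction of one cube with all the others is at most $\ell^d\omega(\ell)$ in absolute value, with $\omega(\ell)\to0$. Indeed, the hard core bounds the local density, so only $O(\ell^{d-1/2})$ points lie within $\sqrt\ell$ of the boundary at any time. By eq.~(\ref{tail}), each of the remaining points feels an external energy $O(\ell^{-\alpha/2})$.

Tile a large cube with cubes of side $\ell$, and put $n$ polymers in all but a small fraction $\beta$ of them. Use the remaining cubes, controlled by (ii), to adjust the total number to the density $\rho$. This is possible when $n/\ell^d$ is close enough to $\rho$. By (iii), the lower limit of $L^{-d}\ln Z^\circ$ is at least
\[
(1-\beta)\,\ell^{-d}\ln Z^\circ(n,\ell)-C_\tau\beta-\omega(\ell).
\]
Let $\ell\to\infty$ along a sequence attaining the upper limit, and then let $\beta\to0$. This proves that a limit $\zeta(\rho)$ exists. Tiling with two different fillings shows that $\zeta$ is concave. By (i) and the use of empty cubes, it extends continuously to $\zeta(0)=0$. Since the convergence holds along every sequence of densities, it is uniform on $[0,\rho']$.

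For the periodic box, put $Z=V^NQ_N/N!$. Keeping only confined polymers gives $Z\ge e^{-o(V)}Z^\circ(N,L)$, because the change from Euclidean to periodic distances is estimated as in (iii).

Conversely, a free polymer fails to be confined with a probability $\xi_L\to0$. Removing the $k$ unconfined polymers by means of eq.~(\ref{stab}) gives
\begin{equation}
Z\le e^{o(V)}\sum_k\frac{(e^b\xi_LV)^k}{k!}\,Z^\circ(N-k,L).
\end{equation}
By concavity, $\ln Z^\circ(N-k,L)\le V\zeta(\rho)+C_\tau k+o(V)$, uniformly in $k$. The sum is thus at most $e^{V\zeta+o(V)}$. Hence $f=\rho-\rho\ln\rho-\zeta$, as required.

Divide eq.~(\ref{unif}) by $2\tau V$, let $N\to\infty$, and then let $\tau\to\infty$. It follows that $e(\rho,\lambda)$ exists and is convex in $\rho$, and that
\begin{equation}
|f-2\tau e|\le C .
\label{fe}
\end{equation}
Concavity in $\lambda$ follows from the variational principle.

\subsection{Adding one polymer: proof of Theorem 1}
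The limit $f$ controls $y_N$ only on average over many values of $N$. To control each value, we adapt an inequality of Ginibre\cite{ginibre}.

Let $W(\gamma)\ge-b$ be the interaction of an extra polymer with $N-1$ others, and put $K=\int e^{-W}d\pi$. The mean of $K$ under $\mathcal P_{N-1}$ is $y_N$. Now insert two polymers, and use $e^{-\phi}\ge1-(1-e^{-\phi})_+$ for their mutual interaction. Since the mean of $K^2$ is at least $y_N^2$, we obtain
\begin{equation}
y_{N+1}y_N\ge y_N^2-e^{2b}\iint(1-e^{-\phi})_+\,d\pi\,d\pi .
\end{equation}

The last term is at most $C_\tau/V$. To reach a forbidden distance, the midpoints must be closer than $a'$ plus the radii of the two polymers, and these radii have Gaussian tails. Otherwise we use $(1-e^{-\phi})_+\le|\phi|$ and eq.~(\ref{tail}), noting that each relative position is uniformly distributed. Combining this with $y_{N+1}^2+y_N^2\ge2y_{N+1}y_N$ gives
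\begin{equation}
y_{N+1}^2\ge y_N^2-C_\tau/V .
\label{gin}
\end{equation}

For small $\delta>0$, the geometric mean of $y_n$ over $N-\delta V<n\le N$ tends to $\exp\{-[f(\rho)-f(\rho-\delta)]/\delta\}$. At least one $y_n$ is as large as the mean, and eq.~(\ref{gin}) gives $y_N^2\ge y_n^2-C_\tau\delta$. Letting $N\to\infty$ and then $\delta\to0$, we find that $\limsup(-\ln y_N)$ is at most the left derivative of $f$ at $\rho$. The convexity of $f+\rho\ln\rho$ then gives
\begin{equation}
\limsup_{N\to\infty}(-\ln y_N)\le\frac{f((1+\varepsilon)\rho,1)-f(\rho,1)}{\varepsilon\rho}+\frac\varepsilon2 .
\label{chem}
\end{equation}

It remains to estimate $\langle U\rangle$. Let $U_v$ be the part of $U$ that comes from $v$; the rest is bounded by $CN$. Jensen's inequality gives
\begin{equation}
F_N|_{\lambda=1+\varepsilon}-F_N|_{\lambda=1}\le\varepsilon\langle U_v\rangle .
\label{coupling}
\end{equation}
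Insert eqs.~(\ref{sigma}), (\ref{chem}), and (\ref{coupling}) into eq.~(\ref{key}). The result is
\begin{align}
\limsup_{N\to\infty}D\le{}&\frac{f((1+\varepsilon)\rho,1)-f(\rho,1+\varepsilon)}{\varepsilon\rho}\nonumber\\
&-\frac{f(\rho,1)}\rho+C\nonumber\\
\le{}&2\tau h_\varepsilon+C/\varepsilon ,
\end{align}
where the last step uses eq.~(\ref{fe}). Equation~(\ref{fromD}) completes the proof of Theorem 1.

\subsection{A matching upper bound: proof of Theorem 2}
Choose $a_1>a$ so close to $a$ that at most $d+1$ points can have all their mutual distances in $(a,a_1)$. Let $a'=2a_1$, and forbid the distances in $[0,a]$ and in $[a_1,a']$. Set $v=-J$ on $(a,a_1)$ and $v=0$ beyond $a'$. The trial state is $\Phi_N=\chi$.

Call two atoms bonded if they are closer than $a_1$. By the triangle inequality, two atoms bonded to a third are bonded to each other. The atoms therefore form clusters of at most $d+1$ members, and a continuous path cannot change a cluster. A cluster with fewer than $d+1$ members is called incomplete.

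Take $\rho$ small and $\varepsilon_0=1$. Each atom has at most $d$ bonds. All of them are realized by confining the atoms near the vertices of well-separated regular simplices. Hence, for $\rho\le\rho'\le2\rho$,
\begin{equation}
0\le\frac{e(\rho',\lambda)}{\rho'}+\frac{\lambda Jd}2\le c_0 ,
\end{equation}
with $c_0$ independent of $J$. It follows that $h\le h_1\le Jd/2+2c_0$. Equations~(\ref{fe}) and (\ref{chem}) also give
\begin{equation}
\limsup_{N\to\infty}y_N^{-1}\le Ce^{-\tau Jd+4\tau c_0}.
\end{equation}

Let $x_k$ be the mean fraction of atoms in clusters of size $k$. Such a cluster has the Boltzmann factor $e^{\tau Jk(k-1)}$ and interacts with the other atoms only by exclusion. Its partners can be chosen in at most $N^{k-1}$ ways, and their midpoints must lie within $a_1$ of the given atom. Dropping the exclusion, we get
\begin{equation}
x_k\le Ce^{\tau Jk(k-1)}\,Q_{N-k}/Q_N .
\end{equation}
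Since $k(d+1-k)\ge d$ for $1\le k\le d$, this gives
\begin{equation}
\limsup_{N\to\infty}x_k\le Ce^{-2\tau(Jd/2-2dc_0)},\qquad k\le d .
\label{xk}
\end{equation}

Now write $\sqrt{p_N}=\varphi_1+\varphi_2$, where $\varphi_1$ is the part in which the atom at $\vec r$ belongs to an incomplete cluster. For fixed $Y$, the function $\varphi_2$ is supported within $a_1$ of the clusters of size $d$ in $Y$. The number of these clusters exceeds that in $(\vec r,Y)$ by at most one. Applying the Schwarz inequality on the respective supports in eq.~(\ref{n0}), we find
\begin{equation}
n_0\le2\sum_{k\le d}x_k+C(Nx_d+1)/V .
\end{equation}
Thus $n_0$ also obeys the bound (\ref{xk}). For large $J$ we have $Jd/2-2dc_0\ge\theta h$, and Theorem 1 forces $h\ge Jd/2-2dc_0>0$. This proves Theorem 2.

\subsection{Long projection times: proof of Theorem 3}
Consider the rule $\mathcal A=\{p_N>t^2q\}$ with $t=\eta/A$. Outside $\mathcal A$ we have $p_N\le t\sqrt{p_Nq}$, so the rule misses a vacancy with probability at most $tA=\eta$. On $\mathcal A$ we have $q\le\sqrt{p_Nq}/t$. Hence
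\begin{equation}
X_v\le A/t=A^2/\eta\le n_0/\eta .
\end{equation}
The variational principle gives $E_N^\kappa\le\mathcal E_N-\kappa Nn_0$, and eq.~(\ref{energy}) completes the proof.

The same variational inequality shows that any sequence of states of energy $E_N+o(N)$ has limiting condensate fraction at most $n_*$. Conversely, a ground state of $H-\kappa\hat N_0$ has energy at most $E_N+\kappa N$ and condensate fraction at least $(E_N-E_N^\kappa)/\kappa N$. Letting $\kappa\to0$ slowly along a subsequence attains $n_*$.

\subsection{Localized trial states: proof of Theorem 4}
Put $T=\tau+t_0$. For the JN function, the free law of polymer $i$ is that of a Brownian loop of duration $2T$ based at $\vec R_i$. The interaction acts on its central portion, of duration $2\tau$.

The loop remains within $\delta_0/3$ of $\vec R_i$ with probability at least $e^{-C(1+\tau)}$, as one sees by keeping the lowest Dirichlet eigenfunction of the ball. If all the loops do so, no forbidden distance occurs. Together with eq.~(\ref{stab}), this shows that the interacting measure has relative entropy at most $C(1+\tau)N$ with respect to the product of the free laws.

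Under the free law, $\vec x_i=\vec r_i-\vec R_i$ has a density proportional to $G_T^2$. For $L^2\ge T$ this density is at most $CT^{-d/2}e^{-x_i^2/T}$, so the free mean of $e^{x_i^2/2T}$ is at most $C$. The entropy inequality\cite{blm}
\[
\textstyle\int\Theta\,d\mu\le D(\mu\|\nu)+\ln\int e^\Theta d\nu ,
\]
applied to $\Theta=\sum_ix_i^2/2T$, gives
\begin{equation}
\frac1N\sum_i\langle x_i^2\rangle\le C(1+\tau)^2 .
\end{equation}
At least one of $\vec r_i$ and $\vec r_i+\vec r$ lies at a distance $|\vec r|/2$ or more from $\vec R_i$. By the Schwarz and Chebyshev inequalities, the contribution of atom $i$ to the density matrix is at most $4\langle x_i^2\rangle^{1/2}/|\vec r|$. Averaging over $i$, and then over $\vec r$, proves Theorem 4.

\section{Conclusions}
The Reatto--Chester argument survives every finite projection. In a macroscopic system the projected SWF always has a condensate and vacancies, in the sense of eq.~(\ref{xv}), although its energy per atom is within $C/\tau$ of the exact one. If the exact ground state is normal, in the sense that $n_*=0$, both disappear as $\tau\to\infty$, but at most exponentially fast. When $h>0$, bringing the condensate below a small value $n$ takes a time of at least $(1-o(1))\ln(1/n)/2h$.

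The energy $h$ has a simple meaning. If $t_{\rm kin}$ is the kinetic energy per atom, the chemical potential is $t_{\rm kin}+w+P/\rho$. Removing an atom suddenly, without letting its neighbours relax, lowers the energy on average by $t_{\rm kin}+2w$, as in Koltun's sum rule\cite{koltun}. The difference is $h$, the enthalpy of an unrelaxed vacancy.

Near melting, solid $^4$He has $P/\rho\simeq6$ K, a kinetic energy\cite{clark} of about 24 K, and a total energy of about $-6$ K per atom. This gives $h\simeq36$ K, whereas simulations\cite{review,boninsegni2} give 13--15 K for a relaxed vacancy. We expect the relaxed value to govern the true decay in helium, but we have not proved this. The matching bound of Theorem 2 concerns a gas of clusters, and our constant $C$ is too crude to predict the height of the plateau in $n(\vec r)$.

The two projections compared in the simulations\cite{review,vitali} belong to different classes at every finite $\tau$. The projected SWF is condensed even if the ground state is an insulator. The projected JN function is not condensed even if the ground state is a superfluid, and it can show a condensate only when $\tau$ is at least of the order of $L$. This last statement does not cover algorithms that symmetrize the JN function by sampling permutations.

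There is no conflict with the convergence observed in finite boxes. Agreement between the two calculations is evidence about the distances over which it is observed, and it cannot extend to all distances at any finite $\tau$. The decay of the plateau with $\tau$ is therefore the quantity to study. Whether $n_*$ vanishes for solid $^4$He remains to be proved.

\end{document}
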